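\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\rl}{\mathbb{R}}
\newcommand{\cx}{\mathbb{C}}
\newcommand{\prj}{\mathbb{P}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\ocal}{\mathcal{O}}
\newcommand{\ai}{\sqrt{-1}}
\newcommand{\ddbar}{\partial\bar{\partial}}
\newcommand{\Fut}{\mathrm{Fut}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\Cov}{\operatorname{Cov}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Log Futaki invariant and constant scalar curvature K\"ahler cone metrics on split projective bundles}
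\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hashimoto showed that, on certain $\prj^1$-bundles over products of K\"ahler--Einstein Fano manifolds, the log Futaki invariant is the only obstruction to momentum-constructed constant scalar curvature K\"ahler (cscK) metrics with cone singularities. We determine how far this criterion extends to split $\prj^m$-bundles over products of $r$ factors. We prove it for all $m$ and $r$, all cone angles, and with no symmetry assumption on the metric, provided that $m+1$ points of $\rl^r$ attached to the K\"ahler class are collinear. This condition is automatic if $m=1$ or $r=1$, and the metrics are explicit.

We also show that the criterion fails for every pair $m,r\ge2$, so that it holds universally if and only if $\min(m,r)=1$. Finally, for each $m\ge 2$ we give a $\prj^m$-bundle over a product of projective spaces on which it fails for smooth metrics.
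\end{abstract}

\tableofcontents

\section{Introduction and the statement of the results}

\subsection{Cone singularities and log Futaki invariant}

Let $X$ be a compact K\"ahler manifold of dimension $n$, let $D=\sum_iD_i$ be a simple normal crossing divisor, and let $\beta=(\beta_i)$ be a tuple of positive real numbers. We do not assume $\beta_i<1$.

\begin{definition}\label{defcone}
A \textbf{cone metric with angles $2\pi\beta$ along $D$} is a smooth K\"ahler metric on $X\setminus D$ which, in local coordinates adapted to $D$, is uniformly equivalent to
\[
\sum_j|z_j|^{2\gamma_j-2}\ai\,dz_j\wedge d\bar z_j .
\]
Here $\gamma_j=\beta_i$ if $\{z_j=0\}$ defines $D_i$, and $\gamma_j=1$ otherwise. Its trivial extension to $X$ is a closed current, and hence has a cohomology class. It is called \textbf{cscK} if its scalar curvature $S(\omega)=\mathrm{tr}_\omega\Ric(\omega)$ is constant on $X\setminus D$.
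\end{definition}

Let $\omega$ be a smooth metric in a K\"ahler class $\Omega$. Let $\Xi$ be a holomorphic vector field tangent to $D$ with $\iota(\Xi)\omega=\ai\,\bar\partial f$, and write $\bar f$ for the average of $f$. Donaldson's \textbf{log Futaki invariant} \cite{don12} is
\begin{equation}\label{deffut}
\Fut_{D,\beta}(\Xi,\Omega)=\frac1{2\pi}\int_X(f-\bar f)S(\omega)\frac{\omega^n}{n!}-\sum_i(1-\beta_i)\int_{D_i}(f-\bar f)\frac{\omega^{n-1}}{(n-1)!},
\end{equation}
and it does not depend on the choice of $\omega\in\Omega$.

Our starting point is the main theorem of Hashimoto \cite{has}. It concerns $\prj(\F\oplus\cx)$, where $\F$ is a pluricanonical bundle over a product of K\"ahler--Einstein Fano manifolds with $b_2=1$. It states that a K\"ahler class contains a momentum-constructed cscK metric with cone angle $2\pi\beta$ along the $\infty$-section if and only if the log Futaki invariant of the fibrewise $\cx^*$-action is zero. We ask whether this remains true for bundles of higher rank, where the cscK equation is no longer an ODE.

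\subsection{Split projective bundles of arbitrary rank}\label{setting}

Let $M=M_1\times\dots\times M_r$, where $(M_a,\omega_a)$ is a compact connected K\"ahler manifold of dimension $n_a\ge1$ and of constant scalar curvature $s_a$. Let $\F_0,\dots,\F_m$, $m\ge1$, be holomorphic line bundles over $M$ such that
\[
2\pi c_1(\F_i)=-\sum_ak_{ai}[\omega_a],\qquad k_{ai}\in\rl .
\]
Pullbacks are omitted from the notation. We write
\[
\X:=\prj(\F_0\oplus\dots\oplus\F_m),\qquad D_i:=\prj\Big(\bigoplus_{j\ne i}\F_j\Big),\qquad D:=\sum_{i=0}^mD_i
\]
for the bundle of lines and its boundary divisor. Let $\mathfrak t$ be the Lie algebra of the fibrewise $(\cx^*)^m$-action.

\begin{definition}
A class on $\X$ is \textbf{admissible} if, up to a positive multiple, it is of the form
\[
\Omega=2\pi c_1(\ocal(1))+\sum_ac_a[\omega_a],\qquad\text{with } p_{ai}:=c_a+k_{ai}>0\text{ for all }a,i.
\]
It is \textbf{collinear} if, in addition, the $m+1$ points $(1/p_{1i},\dots,1/p_{ri})$, $0\le i\le m$, lie on an affine line in $\rl^r$.
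\end{definition}

The restriction of $\Omega$ to the section $\prj(\F_i)\cong M$ is $\sum_ap_{ai}[\omega_a]$. If each $M_a$ is a K\"ahler--Einstein Fano manifold with $b_2=1$, or if $M$ is a curve, then arbitrary line bundles $\F_i$ are allowed and every K\"ahler class is admissible, by the Leray--Hirsch theorem. Note also that \textit{every admissible class is collinear if $m=1$ or $r=1$}.

Our main result is the following. Momentum-constructed metrics are defined in \S\ref{secmom}.

\begin{theorem}\label{main}
Suppose that $s_a\ge0$ for all $a$, or that $r=1$. Let $\Omega$ be a collinear class on $\X$ and let $\beta\in\rl_{>0}^{m+1}$. The following are equivalent.
\begin{enumerate}
\item $\Omega$ contains a cscK cone metric with angles $2\pi\beta$ along $D$.
\item $\Omega$ contains a momentum-constructed cscK cone metric with angles $2\pi\beta$ along $D$.
\item $\Fut_{D,\beta}(\Xi,\Omega)=0$ for all $\Xi\in\mathfrak t$.
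\end{enumerate}
Moreover, the set of $\beta$ for which these conditions hold is a nonempty open half-line in $\rl_{>0}^{m+1}$.
\end{theorem}

\begin{remark}
Hashimoto's theorem is the equivalence of the second and third items for $m=1$, for Fano factors, and with one of the two angles equal to $2\pi$.

For $r=1$ there is no restriction on the rank, the admissible class, or the sign of $s_1$. In particular, every K\"ahler class on every split projective bundle over a compact Riemann surface contains cscK cone metrics. By contrast, some of these classes contain no smooth extremal metric when the genus is at least two \cite{acgt4}.

Collinear classes also occur when $m,r\ge2$; an example is $(p_{1i})=(2,3,6)$, $(p_{2i})=(6,3,2)$.
\end{remark}

\subsection{Sharpness}

One would like to drop the collinearity from Theorem \ref{main}. This is impossible for every pair $(m,r)$ for which it is a genuine condition.

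\begin{theorem}\label{sharp}
Let $m\ge2$ and $r\ge2$. There exist an integer $d$, pluricanonical bundles $\F_i=\bigotimes_aK_{M_a}^{p_{ai}}$ over $M=\prj^d\times(\prj^1)^{r-1}$ with $p_{ai}>0$, and integers $N_i\ge2$, such that the following hold for $\Omega=2\pi c_1(\ocal(1))$ and $\beta_i=1/N_i$.
\begin{enumerate}
\item $\Fut_{D,\beta}(\cdot,\Omega)$ vanishes on $\mathfrak t$, and in fact on a maximal torus of $\mathrm{Aut}(\X)$.
\item $((\X,D);\ocal(1))$ is not log $K$-semistable with angles $2\pi\beta$.
\item $\Omega$ contains no cscK cone metric with angles $2\pi\beta$ along $D$.
\end{enumerate}
\end{theorem}

Theorems \ref{main} and \ref{sharp} together answer our question.

\begin{corollary}
Fix $m,r\ge1$. Consider all sums of $m+1$ pluricanonical bundles over products of $r$ K\"ahler--Einstein Fano manifolds with $b_2=1$, with all K\"ahler classes on $\X$ and all cone angles. The vanishing of the log Futaki invariant on $\mathfrak t$ is equivalent to the existence of a cscK cone metric for all these data if and only if $m=1$ or $r=1$.
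\end{corollary}

The failure in higher rank is not caused by the cone singularities.

\begin{theorem}\label{smooth}
Let $m\ge2$. For all sufficiently large $d$, the manifold
\[
\prj\big(\ocal(-1,1,-1,1)\oplus\ocal(1,-1,-1,1)\oplus\ocal^{\oplus(m-1)}\big)\longrightarrow\prj^1\times\prj^1\times\prj^d\times\prj^d
\]
has a K\"ahler class whose Futaki invariant vanishes identically, but which contains no cscK metric.
\end{theorem}

We do not determine the least number of factors for which such smooth examples exist.

\begin{remark}
We compare these results with earlier work.
\begin{enumerate}
\item For $m=1$, the reduction to an ODE and the method of counting zeros are due to Hwang \cite{hwang}, Hwang--Singer \cite{hs}, and Apostolov--Calderbank--Gauduchon--T{\o}nnesen-Friedman \cite{acgt3}. See also Li \cite{li} for cone angles.
\item The metrics in \S\ref{secconstr} are of the type that carries a hamiltonian $2$-form. Their local form and scalar curvature are due to Apostolov--Calderbank--Gauduchon \cite{acg}, and their smooth compactifications are studied in \cite{acgt2}. Legendre \cite{leg} used this ansatz to prove that the Futaki invariant is the only obstruction on toric orbifold surfaces whose polytope is a quadrilateral. The new point here is that, in every rank, the ansatz realises \textit{all} the cone angles at which the log Futaki invariant of a collinear class vanishes.
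\item In higher rank, smooth extremal metrics are known in adiabatic classes \cite{acgt4}, under sufficient numerical conditions \cite{dj}, and in every class for rank four over curves of genus at most one \cite{jub26}. In general their existence is equivalent to a uniform stability condition on the simplex \cite{jub23,jy}, which involves all convex functions. Keller--Zheng \cite{kz} constructed cscK cone metrics in adiabatic classes on projective bundles.
\item Aoi--Hashimoto--Zheng \cite{ahz} proved that cscK cone metrics imply log $K$-polystability. We give a direct proof of the vanishing of the log Futaki invariant that covers normal crossings, arbitrary angles, and the weak regularity of Definition \ref{defcone}.
\item Unstable toric surfaces with vanishing Futaki invariant go back to Donaldson \cite{don02}. Our counterexamples are detected by his functional.
\end{enumerate}
\end{remark}

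\subsection{Organisation of the paper}

In \S\ref{secfut} we set up the momentum construction and compute the log Futaki invariant. We also show that this invariant obstructs arbitrary cscK cone metrics. Theorem \ref{main} is proved in \S\ref{secconstr}, and Theorems \ref{sharp} and \ref{smooth} in \S\ref{secex}.

\section{Momentum-constructed metrics and log Futaki invariant}\label{secfut}

In this section $\Omega$ is any admissible class, normalised as in \S\ref{setting}, and the $s_a$ are arbitrary.

\subsection{Background}\label{secmom}

The construction below is the generalised Calabi ansatz of \cite{acgt2,acgt4}, with cone angles inserted. Let
\[
\Sigma:=\Big\{\tau\in\rl_{\ge0}^{m+1}\ \Big|\ \sum_i\tau_i=1\Big\},\qquad\Sigma_i:=\Sigma\cap\{\tau_i=0\}.
\]
We use $\tau_1,\dots,\tau_m$ as coordinates and write $d\tau$ for their Lebesgue measure. The measure $d\sigma$ on $\Sigma_i$ is defined by $d\tau=d\tau_i\,d\sigma$. We set
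\[
q_a(\tau):=\sum_ip_{ai}\tau_i,\qquad Q:=\prod_aq_a^{n_a},\qquad R:=\sum_a\frac{s_a}{q_a},\qquad u_0:=\sum_{i=0}^m\tau_i\log\tau_i .
\]

\begin{definition}
A function $u$ on $\Sigma$ is a \textbf{potential with angles $2\pi\beta$} if
\begin{enumerate}
\item $u-\sum_i\beta_i^{-1}\tau_i\log\tau_i$ is smooth on $\Sigma$, and
\item $C^{-1}\Hess u_0\le\Hess u\le C\Hess u_0$ on the interior of $\Sigma$, for some $C>0$.
\end{enumerate}
We write $H=(H_{ij}):=(\Hess u)^{-1}$.
\end{definition}

The function $\sum_i\beta_i^{-1}\tau_i\log\tau_i$ is an example.

Choose hermitian metrics $h_i$ on $\F_i$ with $\ai\ddbar\log h_i=\sum_ak_{ai}\omega_a$. For a nonzero vector $(z_0,\dots,z_m)\in\bigoplus_i\F_i$, put $T_i:=\log|z_i|_{h_i}^2$ and
\[
\Psi:=\max_{\tau\in\Sigma}\Big(\sum_i\tau_iT_i-u(\tau)\Big).
\]
Then $e^\Psi$ is a continuous hermitian metric on $\ocal(-1)$, so that
\[
\omega_u:=\sum_ac_a\omega_a+\ai\ddbar\Psi
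\]
is a current in $\Omega$ with continuous local potentials. We call $\omega_u$ \textbf{momentum-constructed}.

The maximiser $\tau$ is a function on $\X$. On $\X\setminus D$ it is determined by $t_i:=T_i-T_0=\partial u/\partial\tau_i$, and we have
\begin{equation}\label{omegau}
\omega_u=\sum_aq_a(\tau)\omega_a+\sum_{i,j=1}^mH_{ij}\ai\,\partial t_i\wedge\bar\partial t_j .
\end{equation}
Hence $\tau$ pushes $\omega_u^n/n!$ forward to $(2\pi)^m\mathrm{Vol}(M)\,Q\,d\tau$. The holomorphy potential of $z_i\,\partial/\partial z_i\in\mathfrak t$ is $\tau_i$.

\begin{lemma}\label{lembasic}
Let $u$ be a potential with angles $2\pi\beta$.
\begin{enumerate}
\item $\omega_u$ is a cone metric with angles $2\pi\beta$, and is smooth if all $\beta_i=1$. The forms $\Ric(\omega_u)$ and $\ai\ddbar f(\tau)$, for $f\in C^\infty(\Sigma)$, are bounded with respect to $\omega_u$.
\item $S(\omega_u)=R+S_Q(u)$, where $S_Q(u):=-Q^{-1}\sum_{i,j}\partial_i\partial_j(QH_{ij})$.
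\item For every affine function $f$,
\begin{equation}\label{ibp}
\int_\Sigma fS_Q(u)\,Q\,d\tau=\sum_i\beta_i\int_{\Sigma_i}fQ\,d\sigma .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
By symmetry, it suffices to work near a point with $\tau_0>0$. There $\Hess u=Y^{-1}+B$, where $Y=\mathrm{diag}(\beta_i\tau_i)_{i\ge 1}$ and $B$ is smooth. The function $\det(1+BY)=\det Y\det\Hess u$ is bounded away from zero. Thus $H=Y-Y(1+BY)^{-1}BY$, that is,
\begin{equation}\label{bdry}
H_{ij}=\beta_i\tau_i\delta_{ij}+\tau_i\tau_j\cdot(\text{smooth function}).
\end{equation}

The function $y_i:=e^{\beta_it_i}$ is $\tau_i$ times a smooth positive function. The Jacobian $\det(\partial y_i/\partial\tau_j)=\prod_i(\beta_iy_i)\det\Hess u$ is bounded away from zero. So $y_1,\dots,y_m$ are smooth coordinates on $\Sigma$ up to the boundary. On $\X$, the function $y_i$ is $|z_i/z_0|^{2\beta_i}$ times a smooth positive function.

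Since $H$ is comparable to $\mathrm{diag}(y_i)$, formula (\ref{omegau}) shows that $\omega_u$ is a cone metric. It also shows that $\partial y_i$ and $\ddbar y_i$ are bounded, and hence so is $\ddbar f(\tau)$. The local potential $\Psi-T_0=\sum_{i\ge1}\tau_i\partial_iu-u$ is a smooth function of $y$, which gives the smoothness when all $\beta_i=1$.

From (\ref{omegau}) we get
\[
\Ric(\omega_u)=\sum_a\Ric(\omega_a)-\ai\ddbar\log(Q\det H).
\]
This form is bounded, because $\log\det H-\sum_i\beta_it_i$ is a smooth function of $y$ and $\ddbar t_i$ is pulled back from $M$.

The Laplacian $\Delta=\mathrm{tr}_{\omega_u}\ai\ddbar$ acts on functions of $\tau$ by $\Delta f=Q^{-1}\sum\partial_i(QH_{ij}\partial_jf)$. Together with the identity $\sum_jH_{ij}\partial_j\log\det H=\sum_j\partial_jH_{ij}$, this gives the second item.

Finally, (\ref{bdry}) shows that $H_{ij}=0$ for all $i$ and $\sum_i\partial_i(QH_{ij})=\beta_jQ$ on $\Sigma_j$. Integrating by parts twice gives (\ref{ibp}).
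\end{proof}

\subsection{Computation of the log Futaki invariant}

For arbitrary $(\beta,s,A)\in\rl^{m+1}\times\rl^r\times\rl$, define
\[
\LL_{\beta,s,A}(f):=\sum_i\beta_i\int_{\Sigma_i}fQ\,d\sigma+\int_\Sigma f\Big(\sum_a\frac{s_a}{q_a}-A\Big)Q\,d\tau .
\]
When $s$ is the tuple of scalar curvatures of the $M_a$, we write $\bar S_\beta$ for the value of $A$ that makes $\LL_{\beta,s,A}(1)=0$, and put $\LL_\beta:=\LL_{\beta,s,\bar S_\beta}$.

We evaluate (\ref{deffut}) on the smooth metric $\omega_{u_0}$. Its volume form on $D_i$ pushes forward to $(2\pi)^{m-1}\mathrm{Vol}(M)\,Q\,d\sigma$. By Lemma \ref{lembasic}, if $\Xi\in\mathfrak t$ has the affine function $f(\tau)$ as its potential, then
\begin{equation}\label{futL}
\Fut_{D,\beta}(\Xi,\Omega)=(2\pi)^{m-1}\mathrm{Vol}(M)\,\LL_\beta(f).
\end{equation}
Lemma \ref{lembasic} also gives, for any potential $u$ with angles $2\pi\beta$ and any affine $f$,
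\begin{equation}\label{futcone}
\LL_\beta(f)=\int_\Sigma f\,\big(S(\omega_u)-\bar S_\beta\big)\,Q\,d\tau .
\end{equation}

\begin{lemma}\label{lemsurj}
The linear map that sends $(\beta,s,A)$ to the restriction of $\LL_{\beta,s,A}$ to affine functions is surjective. Hence its kernel $\mathcal K$ has dimension $r+1$.
\end{lemma}

\begin{proof}
Suppose that an affine function $f$ is annihilated by every $\LL_{\beta,s,A}$. Then $\int_{\Sigma_i}fQ\,d\sigma$, $\int_\Sigma fQ/q_a\,d\tau$ and $\int_\Sigma fQ\,d\tau$ all vanish. For a constant vector field $V$ tangent to $\Sigma$, the divergence theorem gives
\[
0=\int_\Sigma V(fQ)\,d\tau=V(f)\int_\Sigma Q\,d\tau+\sum_an_aV(q_a)\int_\Sigma\frac{fQ}{q_a}\,d\tau=V(f)\int_\Sigma Q\,d\tau .
\]
Thus $f$ is constant, and therefore zero.
\end{proof}

\subsection{Vanishing of the log Futaki invariant}\label{secvan}

\begin{lemma}\label{lemvan}
If $\Omega$ contains a cscK cone metric $\omega$ with angles $2\pi\beta$, then $\Fut_{D,\beta}(\cdot,\Omega)$ vanishes on $\mathfrak t$.
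\end{lemma}

\begin{proof}
We follow the usual proof that the Futaki invariant is independent of the metric, and justify each integration by parts. Fix a potential $u$ with angles $2\pi\beta$. All norms refer to $\omega_u$, which is uniformly equivalent to $\omega$, and all integrals are over $\X\setminus D$.

Let $\chi$ be a smooth function equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Put $\chi_\epsilon:=\prod_i\chi(\log\tau_i/\log\epsilon)$. Since $|d\log\tau_i|^2\le C/\tau_i$, we have $\|d\chi_\epsilon\|_{L^2}^2=O(1/|\log\epsilon|)$. This has two consequences for smooth objects on $\X\setminus D$.
\begin{enumerate}
\item[(a)] If a $(2n-1)$-form $\eta$ is in $L^2$ and $d\eta$ is in $L^1$, then $\int d\eta=0$.
\item[(b)] If a function $f$ and its Laplacian with respect to $\omega$ or $\omega_u$ are bounded, then $df\in L^2$. To see this, integrate $\chi_\epsilon^2f\Delta f$ by parts.
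\end{enumerate}

Write $\omega=\omega_u+\ai\ddbar\psi$. Then $\psi$ is $\omega_u$-plurisubharmonic and $-\psi$ is $C\omega_u$-plurisubharmonic, so $\psi$ is bounded. In a fibre coordinate $z_j$ we have $|\psi_{j\bar j}|\le C|z_j|^{2\beta_j-2}$. The interior gradient estimate on the disc of radius $|z_j|/2$ about $z_j$ then shows that $z_j\partial\psi/\partial z_j$ is bounded. Thus $\Xi\psi$ is bounded for $\Xi\in\mathfrak t$.

Put $\rho:=\Ric(\omega_u)$ and $v:=\log(\omega^n/\omega_u^n)$. Both $v$ and $\Delta_\omega v=\mathrm{tr}_\omega\rho-S(\omega)$ are bounded. By (b), $d\psi$ and $dv$ are in $L^2$. By (a), we get
\[
\int\omega^n=\int\omega_u^n,\qquad\int S(\omega)\omega^n=n\int\rho\wedge\omega^{n-1}=\int S(\omega_u)\omega_u^n .
\]
So $S(\omega)=\bar S_\beta$.

Let $f(\tau)$ be the potential of $\Xi$ with respect to $\omega_u$. For $0\le t\le1$, put
\[
\omega^{(t)}:=\omega_u+t\ai\ddbar\psi,\qquad f_t:=f+t\,\Xi\psi,\qquad\mu:=-\Delta_{\omega_u}f .
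\]
These are bounded, and $\iota(\Xi)\omega^{(t)}=\ai\,\bar\partial f_t$ and $\iota(\Xi)\rho=\ai\,\bar\partial\mu$. Consider
\[
\Phi(t):=\int(\mu-\bar S_\beta f_t)\,(\omega^{(t)})^n+n\int f_t\,\rho\wedge(\omega^{(t)})^{n-1}.
\]

Suppose that $\eta_1,\dots,\eta_n$ are bounded closed $(1,1)$-forms with $\iota(\Xi)\eta_k=\ai\,\bar\partial g_k$, where the $g_k$ are bounded. Write $\hat\eta_k:=\bigwedge_{l\ne k}\eta_l$. Contracting $\Xi$ with $\partial\psi\wedge\eta_1\wedge\dots\wedge\eta_n=0$ gives
\[
(\Xi\psi)\,\eta_1\wedge\dots\wedge\eta_n+\sum_kg_k\ai\ddbar\psi\wedge\hat\eta_k=-d\Big(\sum_kg_k\ai\,\partial\psi\wedge\hat\eta_k\Big).
\]
The integral of this form vanishes by (a). Apply this first with all $\eta_k=\omega^{(t)}$, and then with one of them replaced by $\rho$. We obtain $\Phi'(t)=0$.

Since $\int\mu\,\omega_u^n=0$, formula (\ref{futcone}) shows that $\Phi(0)$ is a positive multiple of $\LL_\beta(f)$. On the other hand, (a) gives
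\[
\int f_1(\Delta_\omega v)\,\omega^n=-\int\Xi(v)\,\omega^n=-\int\Xi(e^v)\,\omega_u^n=-\int\mu\,\omega^n .
\]
Hence $\Phi(1)=\int f_1(S(\omega)-\bar S_\beta)\,\omega^n=0$. We conclude by (\ref{futL}).
\end{proof}

\section{Construction of cscK cone metrics in collinear classes}\label{secconstr}

\subsection{Potentials defined by a function of one variable}

Suppose that $\Omega$ is collinear. After reordering the $\F_i$, we can find real numbers $0=\alpha_0\le\dots\le\alpha_m$ and affine functions $\kappa_a$ of one variable such that
\[
1/p_{ai}=\kappa_a(\alpha_i).
\]
The $\alpha_i$ need not be distinct. Fix an open interval $I\supset[\alpha_0,\alpha_m]$ on which all $\kappa_a$ are positive, and set
\[
\Theta(z):=\prod_{i=0}^m(z-\alpha_i),\qquad w(z):=\prod_a\kappa_a(z)^{n_a},\qquad g_\tau(z):=\sum_i\frac{\tau_i}{z-\alpha_i}=\frac{P_\tau(z)}{\Theta(z)} .
\]
For $\tau\in\Sigma$, the polynomial $P_\tau$ is monic of degree $m$, and its roots $\xi_1,\dots,\xi_m$ satisfy $\xi_j\in[\alpha_{j-1},\alpha_j]$. Evaluating $g_\tau$ at the zero of $\kappa_a$, we get
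\begin{equation}\label{sep}
q_a(\tau)=\frac{\prod_{j=1}^m\kappa_a(\xi_j)}{\prod_{i=0}^m\kappa_a(\alpha_i)},\qquad\text{and hence}\qquad Q=\mathrm{const}\cdot\prod_jw(\xi_j).
\end{equation}
The first formula is trivially true when $\kappa_a$ is constant.

Below, $\oint$ denotes $(2\pi\ai)^{-1}$ times the integral over a positively oriented contour. The contour is symmetric under conjugation and encloses $[\alpha_0,\alpha_m]$ sufficiently closely. For a real analytic function $E$ on $I$, we define a function on $\Sigma$ by
\[
\langle E\rangle:=\oint\frac{E}{P_\tau}\,dz .
\]
It equals $\sum_jE(\xi_j)/P_\tau'(\xi_j)$ when the roots are simple. Computing residues outside the contour and using (\ref{sep}), we get
\begin{equation}\label{divdiff}
\langle z^k\rangle=0\quad(0\le k\le m-2),\qquad\langle z^{m-1}\rangle=1,\qquad\Big\langle\frac{\gamma_az^{m-1}}{\kappa_a}\Big\rangle=\frac1{q_a},
\end{equation}
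where $\gamma_a:=\kappa_a(0)^{1-m}\prod_i\kappa_a(\alpha_i)>0$.

The function $(z-\alpha_0)g_\tau=\prod_{j=1}^m(z-\xi_j)/(z-\alpha_j)$ has a holomorphic logarithm on $\cx\setminus[\alpha_0,\alpha_m]$ that vanishes at infinity. This logarithm depends smoothly on $\tau\in\Sigma$.

\begin{lemma}\label{lemug}
Let $G$ be real analytic on $I$ and positive on $[\alpha_0,\alpha_m]$. Then
\[
u_G(\tau):=\sum_i\frac{\tau_i\log\tau_i}{G(\alpha_i)}-\oint\frac{g_\tau\log\big((z-\alpha_0)g_\tau\big)}{G}\,dz
\]
is a potential with angles $2\pi\beta$, where $\beta_i=G(\alpha_i)$. It satisfies
\begin{equation}\label{scalG}
S_Q(u_G)=\big\langle(w\Theta G)''/w\big\rangle .
\end{equation}
\end{lemma}

\begin{proof}
The contour integral is real and smooth on $\Sigma$. For $G=1$ it vanishes, because the integrand is $O(z^{-2})$ at infinity.

Let $\dot\tau$ be a tangent vector at an interior point, and put $\dot g:=\sum_i\dot\tau_i/(z-\alpha_i)$. The second derivative of the contour integral in this direction is $\oint\dot g^2/(g_\tau G)\,dz$. For each value $\alpha$ taken by the $\alpha_i$, put $\tau_\alpha:=\sum_{\alpha_i=\alpha}\tau_i$. The zeros of $g_\tau$ are real, and $g_\tau'<0$ at each of them. So the residue theorem gives
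\begin{equation}\label{hess}
\Hess u_G(\dot\tau,\dot\tau)=\sum_\alpha\frac1{G(\alpha)}\Big(\sum_{\alpha_i=\alpha}\frac{\dot\tau_i^2}{\tau_i}-\frac{\dot\tau_\alpha^2}{\tau_\alpha}\Big)+\sum_{g_\tau(\xi)=0}\frac1{G(\xi)}\cdot\frac{\dot g(\xi)^2}{-g_\tau'(\xi)} .
\end{equation}
Each coefficient of $1/G$ here is nonnegative, by the Cauchy--Schwarz inequality in the first sum. For $G=1$ these coefficients add up to $\Hess u_0(\dot\tau,\dot\tau)$. Hence $\Hess u_G$ lies between $(\max G)^{-1}\Hess u_0$ and $(\min G)^{-1}\Hess u_0$, where the extrema are taken over $[\alpha_0,\alpha_m]$. This proves the first claim.

Now keep $G$, the $\kappa_a$ and the contour fixed, and let $q_a=\sum_i\tau_i/\kappa_a(\alpha_i)$ vary with the $\alpha_i$. At an interior point of $\Sigma$, both sides of (\ref{scalG}) are continuous in $(\alpha_0,\dots,\alpha_m)$. We may therefore assume that the $\alpha_i$ are distinct.

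In this case $\tau\mapsto P_\tau$ is an affine isomorphism onto its image, and $\xi_1,\dots,\xi_m$ are coordinates on the interior of $\Sigma$. Moreover, $\tau$ is affine in each $\xi_j$ separately. We have $d\tau=\mathrm{const}\cdot W\,d\xi$, where $W:=\prod_{j<k}(\xi_k-\xi_j)$, and $W/P_\tau'(\xi_j)$ does not depend on $\xi_j$.

Since $\dot P(\xi_j)=-P_\tau'(\xi_j)\dot\xi_j$, formula (\ref{hess}) becomes
\[
\Hess u_G=-\sum_j\frac{P_\tau'(\xi_j)}{(\Theta G)(\xi_j)}\,d\xi_j^2 .
\]
The coordinate lines are affinely parametrised straight lines, so for any function $f$ we get
\[
\sum_{i,j}H_{ij}\partial_i\partial_jf=-\sum_j\frac{(\Theta G)(\xi_j)}{P_\tau'(\xi_j)}\frac{\partial^2f}{\partial\xi_j^2}.
\]
Take $f$ with compact support in the interior, and integrate this against $Q\,d\tau=\mathrm{const}\cdot W\prod_kw(\xi_k)\,d\xi$. Integrating the $j$-th term by parts twice in $\xi_j$, we obtain
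\[
-\int_\Sigma fS_Q(u_G)\,Q\,d\tau=-\int_\Sigma f\sum_j\frac{(w\Theta G)''(\xi_j)}{w(\xi_j)P_\tau'(\xi_j)}\,Q\,d\tau ,
\]
which is (\ref{scalG}).
\end{proof}

\subsection{Proof of Theorem \ref{main}}

\subsubsection{Solutions of the ODE and the zeros of the log Futaki invariant}

For $(s,A)\in\rl^r\times\rl$, put
\[
E_{s,A}(z):=z^{m-1}\Big(A-\sum_a\frac{s_a\gamma_a}{\kappa_a(z)}\Big).
\]
Note that $wE_{s,A}$ is a polynomial.

\begin{lemma}\label{lemode}
For each $(s,A)$ there is a unique polynomial $F$, divisible by $\Theta$, such that
\begin{equation}\label{ode}
F''/w=E_{s,A}+e
\end{equation}
for some polynomial $e$ of degree at most $m-2$ (with $e=0$ if $m=1$). Put $G_{s,A}:=F/(w\Theta)$ and $\beta(s,A):=(G_{s,A}(\alpha_i))_i$. Then the kernel $\mathcal K$ of Lemma \ref{lemsurj} is
\[
\mathcal K=\{(\beta(s,A),s,A)\mid(s,A)\in\rl^r\times\rl\}.
\]
\end{lemma}

\begin{proof}
The coefficients of $e$ and the two constants of integration are $m+1$ unknowns. Divisibility by $\Theta$ imposes $m+1$ linear conditions on them. In the homogeneous problem $F''=we$, the polynomial $F$ has $m+1$ zeros in $I$, counted with multiplicity. By Rolle's theorem $e$ has $m-1$ zeros, so $e=0$ and then $F=0$. This proves existence and uniqueness, and shows that $G_{s,A}$ is linear in $(s,A)$.

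By (\ref{ibp}) and Lemma \ref{lemug}, for every affine $f$ and every positive $G$ we have
\[
\sum_iG(\alpha_i)\int_{\Sigma_i}fQ\,d\sigma=\int_\Sigma f\,\big\langle(w\Theta G)''/w\big\rangle\,Q\,d\tau .
\]
This identity is linear in $G$. Adding a large constant to $G$ shows that it holds for every real analytic $G$ on $I$.

For $G=G_{s,A}$, formula (\ref{divdiff}) gives $\langle F''/w\rangle=A-\sum_as_a/q_a$. The identity then says that $(\beta(s,A),s,A)\in\mathcal K$. These points form a subspace of dimension $r+1$, which is all of $\mathcal K$ by Lemma \ref{lemsurj}.
\end{proof}

\subsubsection{Positivity}

\begin{lemma}\label{lempos}
\
\begin{enumerate}
\item Suppose that all $s_a\ge0$, or that $r=1$. If all entries of $\beta(s,A)$ are positive, then $G_{s,A}>0$ on $[\alpha_0,\alpha_m]$.
\item All entries of $\beta(0,1)$ are positive.
\end{enumerate}
\end{lemma}

\begin{proof}
Say that a real analytic function $f$ on $I$ has \textit{type $N$} if there is $y\in I$ such that $f(y)>0$ and $f$ has at least $N$ zeros in $I$ to the left of $y$, counted with multiplicity. Multiplication by a positive analytic function preserves the type.

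If $f$ has type $N\ge1$, then $f'$ has type $N-1$. Indeed, let $x$ be the largest zero of $f$ to the left of $y$. Rolle's theorem gives $N-1$ zeros of $f'$ in $I\cap(-\infty,x]$, and $f'$ is positive at some point of $(x,y)$.

To prove the first item, suppose that $G_{s,A}$ vanishes somewhere in $[\alpha_0,\alpha_m]$. It is positive at both ends, so it has at least two zeros there, counted with multiplicity. Then $F=w\Theta G_{s,A}$ has $m+3$ zeros in $[\alpha_0,\alpha_m]$, and it is positive immediately to the right of $\alpha_m$. So $F$ has type $m+3$, and $F''/w$ has type $m+1$. By (\ref{ode}), the derivative $E_{s,A}^{(m)}$ has type $1$, and $E_{s,A}^{(m+1)}$ is positive somewhere on $I$. However,
\[
E_{s,A}^{(m)}=m!\sum_a\frac{s_a\gamma_a\kappa_a(0)^{m-1}\kappa_a'}{\kappa_a^{m+1}},\qquad
E_{s,A}^{(m+1)}=-(m+1)!\sum_a\frac{s_a\gamma_a\kappa_a(0)^{m-1}(\kappa_a')^2}{\kappa_a^{m+2}} .
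\]
If all $s_a\ge0$, the second function is nowhere positive. If $r=1$, the first is either identically zero or nowhere zero, so it cannot have type $1$. Both cases are contradictions.

For the second item, note that $F''/w$ is now a monic polynomial of degree $m-1$. If $G_{0,1}$ had a zero in $[\alpha_0,\alpha_m]$, then $F$ would have $m+2$ zeros in $I$ and $F''/w$ would have $m$, which is impossible. If $G_{0,1}$ were negative on $[\alpha_0,\alpha_m]$, then $-F$ would have type $m+1$. In that case $-(F''/w)^{(m-1)}=-(m-1)!$ would be positive, which is absurd.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The second item clearly implies the first, and the first implies the third by Lemma \ref{lemvan}.

Assume the third item. By (\ref{futL}), we have $(\beta,s,\bar S_\beta)\in\mathcal K$. Hence $\beta=\beta(s,\bar S_\beta)$ by Lemma \ref{lemode}. By Lemma \ref{lempos}, the function $G:=G_{s,\bar S_\beta}$ is positive on $[\alpha_0,\alpha_m]$. Lemmas \ref{lembasic} and \ref{lemug} then show that $\omega_{u_G}\in\Omega$ is a cone metric with angles $2\pi\beta$. Its scalar curvature is
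\[
S(\omega_{u_G})=R+\langle F''/w\rangle=\bar S_\beta .
\]

Finally, the third item holds exactly when $\beta=\beta(s,0)+A\,\beta(0,1)$ for some $A\in\rl$. All entries of $\beta(0,1)$ are positive, so this line meets $\rl_{>0}^{m+1}$ in a nonempty open half-line.
\end{proof}

\begin{remark}
The angles are explicit. For example, let $M$ be an elliptic curve, let $m=2$, and write $p_i=p_{1i}$. Solving (\ref{ode}) shows that the angles in Theorem \ref{main} are the positive multiples of
\[
\beta_i=p_0p_1+p_1p_2+p_2p_0+(p_0+p_1+p_2)\,p_i,\qquad i=0,1,2 .
\]
\end{remark}

\section{Unstable bundles with vanishing log Futaki invariant}\label{secex}

\subsection{An obstruction from convex functions}

\begin{lemma}\label{lemobs}
Suppose that each $(M_a,\omega_a)$ is a projective space with a Fubini--Study metric, and that each $N_i=1/\beta_i$ is an integer. Suppose also that $\LL_\beta$ vanishes on affine functions, and that $\LL_\beta(f)<0$ for some continuous convex function $f$ on $\Sigma$. Then:
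\begin{enumerate}
\item the log Futaki invariant vanishes on a maximal torus of $\mathrm{Aut}(\X)$;
\item if $\Omega=2\pi c_1(L)$ for a line bundle $L$, then $((\X,D);L)$ is not log $K$-semistable with angles $2\pi\beta$;
\item $\Omega$ contains no cscK cone metric with angles $2\pi\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $[\omega_a]=2\pi\nu_ac_1(\ocal(1))$, so that $s_a=n_a(n_a+1)/\nu_a$. The manifold $\X$ is toric. Its moment polytope $\Pi$ fibres over $\Sigma$, and the fibre over $\tau$ is the product of the standard $n_a$-simplices dilated by $\nu_aq_a(\tau)$.

Let $d\sigma_\beta$ be the lattice measure on $\partial\Pi$, multiplied by $\beta_i$ on the facet $\{\tau_i=0\}$. Let
\[
\LL_\Pi(h):=\int_{\partial\Pi}h\,d\sigma_\beta-\bar S_\beta\int_\Pi h
\]
be Donaldson's functional. For the standard $k$-simplex dilated by $\lambda$, the ratio of boundary measure to volume is $k(k+1)/\lambda$. Integration along the fibres therefore shows that, on functions of $\tau$, the functional $\LL_\Pi$ is a positive multiple of $\LL_\beta$.

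The functional $\LL_\Pi$ is invariant under permutations of the barycentric coordinates of each simplex in the fibre. Averaging an affine function on $\Pi$ over these permutations gives an affine function of $\tau$. Hence $\LL_\Pi$ vanishes on all affine functions, which is the first item.

By uniform approximation, we may take $f$ to be rational piecewise linear, or smooth, as we wish. A rational piecewise linear convex function defines a toric test configuration, whose log Donaldson--Futaki invariant is a positive multiple of $\LL_\Pi(f)$. This is the computation in \cite[\S4.2]{don02}, applied to $\Pi$ and to the facets $\{\tau_i=0\}$. The second item follows.

For the third item, suppose that $\omega\in\Omega$ is a cscK cone metric. We first show that it is a smooth orbifold metric. Pull it back by a local branched cover $z_i=\zeta_i^{N_i}$. We obtain a form $\ai\ddbar\phi$, with $\phi$ continuous, that is uniformly equivalent to the Euclidean metric.

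The bounded function $v=\log\det(\phi_{j\bar k})$ satisfies $\Delta_\omega v=-S(\omega)$ away from the branch locus. The cutoff functions of \S\ref{secvan} show that $v$ is a $W^{1,2}$ weak solution across this locus. By the De Giorgi--Nash theorem, $v$ is H\"older continuous. Wang \cite{wang} proved that a continuous plurisubharmonic solution of the complex Monge--Amp\`ere equation is locally $C^{2,\gamma}$ for some $\gamma>0$, provided that its Laplacian is bounded and the right hand side is positive and H\"older continuous. Applying Schauder estimates alternately to $v$ and $\phi$, we find that $\phi$ is smooth.

By the Lichnerowicz--Matsushima--Calabi theorem \cite{cal}, whose proof applies equally to orbifolds, the connected isometry group of a cscK metric is a maximal compact subgroup of the connected automorphism group. After applying an automorphism, we may therefore assume that $\omega$ is toric. It is then given by a symplectic potential $U$ on $\Pi$, with labels $N_i$ on the facets $\{\tau_i=0\}$ \cite{abreu}. For smooth convex $f$, integration by parts \cite[\S3.3]{don02} gives
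\[
\LL_\Pi(f)=\int_\Pi\sum_{j,k}U^{jk}f_{jk}\ge0,
\]
which is a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{sharp}}

We first find data with one factor that are destabilised, modulo affine functions, by the square of an affine function. We then use the remaining factors to make the log Futaki invariant vanish.

\subsubsection{A destabilising quadratic function}

For a probability measure $\mu$, let $f^\perp$ be the component of $f$ that is orthogonal in $L^2(\mu)$ to the affine functions. Put $B_\mu(f,g):=\int f^\perp g^\perp\,d\mu$.

\begin{lemma}\label{lemquad}
Let $m\ge2$. There exist an integer $d\ge1$, a positive affine function $q_1$ on $\Sigma$ with rational coefficients, and a convex function $f$, such that $B_{\mu_d}(1/q_1,f)<0$. Here $\mu_d$ is the probability measure proportional to $q_1^d\,d\tau$.
\end{lemma}

\begin{proof}
Put $k:=m-1$ and fix a rational number $0<b\le1/2$. We use the coordinates $\theta:=\tau_1$ and $y_i:=d\cdot\tau_i/2$ for $2\le i\le m$, and put $Y:=\sum_iy_i$. Then $\Sigma=\{\theta\ge0,\ y_i\ge0,\ \theta+2Y/d\le1\}$. Define
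\[
q_1:=1-\frac{b\theta+Y}{d},\qquad f:=(\theta-cY)^2,
\]
where $c$ is a constant to be chosen. On $\Sigma$ we have $q_1\ge1/2$ and $q_1^d\le e^{-b\theta-Y}$.

Let $\mu$ be the probability measure on $[0,1]\times\rl_{\ge0}^k$ proportional to $e^{-b\theta-Y}d\theta\,dy$. The function $d^2/q_1$ differs from $(b\theta+Y)^2/q_1$ by an affine function. Dominated convergence therefore gives
\[
\lim_{d\to\infty}d^2B_{\mu_d}(1/q_1,f)=B_\mu\big((b\theta+Y)^2,(\theta-cY)^2\big).
\]

Under $\mu$, the variables $\theta$ and $Y$ are independent, and $Y$ has the Gamma distribution with parameter $k$. Let $v_b$ be the variance of $\theta$, and let $w_b:=\|(\theta^2)^\perp\|^2$. The functions $(\theta^2)^\perp$, $(\theta Y)^\perp$ and $(Y^2)^\perp$ are mutually orthogonal. The second is the product of the centred variables, and the third is a Laguerre polynomial in $Y$. Their squared norms are $w_b$, $kv_b$ and $2k(k+1)$, respectively. Thus the limit above equals
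\[
b^2w_b-4bckv_b+2k(k+1)c^2 .
\]
For $c=bv_b/(k+1)$, this is
\[
b^2\Big(w_b-\frac{2k}{k+1}v_b^2\Big)\le b^2(w_b-v_b^2).
\]

As $b\to0$, the distribution of $\theta$ tends to the uniform distribution on $[0,1]$. Hence $w_b-v_b^2\to\frac1{180}-\frac1{144}<0$. It suffices to take $b$ small and then $d$ large.
\end{proof}

\subsubsection{Making the log Futaki invariant vanish}

Fix $d$, $q_1$ and $f$ as in Lemma \ref{lemquad}. For a rational number $\beta_*>0$, let $\lambda$ be the unique affine function such that
\[
\LL^0(h):=\beta_*\sum_i\int_{\Sigma_i}hq_1^d\,d\sigma+\int_\Sigma h\Big(\frac1{q_1}-\lambda\Big)q_1^d\,d\tau
\]
vanishes for all affine $h$. The coefficients of $\lambda$ are rational. As $\beta_*\to0$, the number $\LL^0(f)$ tends to a positive multiple of $B_{\mu_d}(1/q_1,f)$. We fix $\beta_*$ so small that $\LL^0(f)<0$.

For a small rational number $\epsilon\ge0$, put
\[
q_2=\dots=q_r:=1+\epsilon\lambda,\qquad n_1:=d,\qquad n_2=\dots=n_r:=1,
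\]
so that $Q=q_1^dq_2^{r-1}$. Consider the functional
\[
\LL^\epsilon(h):=\sum_i\beta_i\int_{\Sigma_i}hQ\,d\sigma+\int_\Sigma h\Big(\frac{s_1}{q_1}-\frac\lambda{q_2}-A'\Big)Q\,d\tau .
\]
The requirement that $\LL^\epsilon$ vanish on affine functions is an inhomogeneous linear system for $(\beta,s_1,A')$. Its coefficients are polynomials in $\epsilon$ with rational coefficients.

At $\epsilon=0$ the system has the solution $\beta_i=\beta_*$, $s_1=1$, $A'=0$. Its linear part at $\epsilon=0$ is surjective, by Lemma \ref{lemsurj} for one factor. For small rational $\epsilon>0$ there is thus a rational solution close to this one. For this solution we have $\beta_i>0$, $s_1>0$ and $\LL^\epsilon(f)<0$.

Now $-\lambda/q_2=1/(\epsilon q_2)-1/\epsilon$. Hence $\LL^\epsilon=\LL_{\beta,s,A}$, where
\[
s_2=\dots=s_r=\frac1{(r-1)\epsilon}>0,\qquad A=A'+\frac1\epsilon .
\]

It remains to realise these data geometrically. Equip $M_a=\prj^{n_a}$ with the metric satisfying $\Ric(\omega_a)=\omega_a$, whose scalar curvature is $n_a$. Choose a positive integer $N$ so divisible that the following hold.
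\begin{itemize}
\item Each function $\tilde q_a:=Nn_aq_a/s_a$ takes integer values $p_{a0},\dots,p_{am}$ at the vertices of $\Sigma$.
\item Each $N_i:=N/\beta_i$ is an integer greater than one.
\end{itemize}
Take $\F_i:=\bigotimes_aK_{M_a}^{p_{ai}}$ and $\Omega:=2\pi c_1(\ocal(1))$, with cone angles $2\pi/N_i$. Since $n_a/\tilde q_a=s_a/(Nq_a)$, the functional attached to this bundle, class and angles is a positive multiple of $\LL^\epsilon$. Theorem \ref{sharp} now follows from Lemma \ref{lemobs}. \qed

\subsection{Proof of Theorem \ref{smooth}}

Take $\omega_a\in2\pi c_1(\ocal(1))$ on each factor, so that $s_1=s_2=2$ and $s_3=s_4=d(d+1)$. Let all $\beta_i=1$, and write $\LL:=\LL_\beta$. Label the two nontrivial summands as $\F_1$ and $\F_2$, and put $x:=\tau_1+\tau_2$ and $y:=\tau_1-\tau_2$.

Let $c:=d^{3/5}$, and let $\zeta$ be a real parameter in a fixed compact interval. For large $d$, consider the admissible class for which
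\[
q_1=2+y,\qquad q_2=2-y,\qquad q_3=c+(x-\zeta),\qquad q_4=c-(x-\zeta).
\]
Then
\[
\frac{Q}{c^{2d}}=(4-y^2)\Big(1-\frac{(x-\zeta)^2}{c^2}\Big)^d,\qquad
R=\frac8{4-y^2}+\frac{2d(d+1)}c+\frac{K(x-\zeta)^2}{1-(x-\zeta)^2/c^2},
\]
where $K:=2d(d+1)/c^3$. As $d\to\infty$, we have $d/c^2\to0$ and $K\to\infty$.

Let $\bar h$ denote the average of a continuous function $h$ with respect to $Q\,d\tau$. Then
\[
\LL(h)=\sum_i\int_{\Sigma_i}(h-\bar h)Q\,d\sigma+\int_\Sigma(h-\bar h)RQ\,d\tau .
\]
The constant term of $R$ contributes nothing to this expression. It follows that
\begin{equation}\label{limit}
\frac{\LL(h)}{K\int_\Sigma Q\,d\tau}\longrightarrow\Cov_\mu\big(h,(x-\zeta)^2\big)\qquad(d\to\infty)
\end{equation}
uniformly in $\zeta$, where $\mu$ is the probability measure proportional to $(4-y^2)\,d\tau$.

The functional $\LL$ is invariant under the exchange of $\tau_1$ and $\tau_2$, and under permutations of the other $\tau_i$. It therefore vanishes on all affine functions as soon as $\LL(x)=0$. For $h=x$, the limit in (\ref{limit}) is $\Cov_\mu(x,x^2)-2\zeta\Cov_\mu(x,x)$, which changes sign at a single point $\zeta_0$. We choose the interval above to contain $\zeta_0$ in its interior. By the intermediate value theorem, for all large $d$ there is $\zeta_d$ with $\LL(x)=0$, and $\zeta_d\to\zeta_0$.

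We now take the convex function $h=|y|$. Its conditional expectation given $x$, with respect to $\mu$, is
\[
\phi(x):=\frac{\int_0^xy(4-y^2)\,dy}{\int_0^x(4-y^2)\,dy}=\frac34\Big(x-\frac{4x}{12-x^2}\Big),
\]
which is strictly concave on $[0,1]$.

Let $J(x)$ be $(x-\zeta_0)^2$ minus its mean. This monic quadratic polynomial is orthogonal to $1$ and $x$, so it has two distinct roots in $(0,1)$. Let $l$ be the affine function that agrees with $\phi$ at these roots. Then $(\phi-l)J<0$ away from the roots, and hence
\[
\Cov_\mu\big(|y|,(x-\zeta_0)^2\big)=\int(\phi-l)J\,d\mu<0 .
\]
By (\ref{limit}), we have $\LL(|y|)<0$ for $\zeta=\zeta_d$ and all large $d$.

Lemma \ref{lemobs} shows that this class contains no cscK metric, and that its Futaki invariant vanishes on the maximal torus. The Lie algebra of holomorphic vector fields on the toric manifold $\X$ is spanned by that of the torus together with root vectors, which are commutators. The Futaki invariant is a Lie algebra character, so it vanishes identically. \qed

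\end{document}
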